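# One constant of motion yields a global Poisson structure for 3D flows that are Morse–Smale on its level surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a smooth 3D system with one regular constant of motion whose level surfaces are compact. We prove that if the flow on every level is Morse–Smale, then the system is Hamiltonian for a single Poisson structure defined on the whole phase space, equilibria and limit cycles included. The structure matrix is log-Lipschitz, lies in every Sobolev space $W^{1,p}_{\rm loc}$ with $p<\infty$, and is smooth outside a closed null set. Its modulus of continuity can be improved exactly when the multipliers of the cycles and the eigenvalue ratios of the saddles are independent of the level. For generic systems the Morse–Smale condition is also necessary.

**Keywords:** Poisson systems, Hamiltonization, first integrals, Morse–Smale flows.

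## 1. Introduction

Poisson structures extend the Hamiltonian formalism to systems that have no symplectic description, including all those of odd dimension. They underlie the energy–Casimir method, Nambu mechanics and many structure-preserving integrators, so it is natural to ask which flows possess one.

A system $\dot x^i=v^i(x)$ has a generalized Hamiltonian, or Poisson, structure with Hamiltonian $H$ if

$$v^i=J^{ij}\partial_jH \tag{1}$$

for an antisymmetric matrix $\mathcal J=(J^{ij})$ satisfying the Jacobi identities

$$J^{li}\partial_lJ^{jk}+J^{lj}\partial_lJ^{ki}+J^{lk}\partial_lJ^{ij}=0. \tag{2}$$

The function $H$ is then a constant of motion. We are concerned with the converse in dimension three.

Hernández-Bermejo and Fairén [1] showed that one constant of motion suffices to associate a local Poisson structure with a 3D flow. They change variables and then replace the constant of motion by its value. The resulting matrix depends on that value, and it reproduces the given vector field on the corresponding level surface. This leaves open whether one matrix can serve for all levels at once, and on the whole of each.

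We shall prove that it can, provided the flows on the level surfaces are Morse–Smale. By Peixoto's theorem [2], this condition is open and dense among flows on a closed orientable surface. No second integral, invariant volume or symmetry is required. The matrix is in general log-Lipschitz rather than $C^1$, and we determine exactly when this loss is unavoidable. We also prove that a generic system has no log-Lipschitz structure across a level that fails to be Morse–Smale.

## 2. Poisson structures and first integrals in 3D

Near a point where $v\ne0$, the problem is solved by rectifying the flow. The known global constructions use additional structure:

- a second first integral [3, 4];
- a symmetry field, as in Hojman's construction [5] and its applications [6, 7];
- an invariant volume together with conditions on the level sets, a transversally invariant metric, or a proper group action, as in Avendaño-Camacho et al. [8], who improve a result of Gao [9].

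The bi-Hamiltonian problem for nowhere vanishing fields is discussed in [10], and obstructions near invariant manifolds in [11]. The flows studied here have attractors and repellers on every level. They have neither a second continuous first integral nor an invariant volume.

Throughout, $D$ is an oriented 3-manifold, for instance an open subset of $\mathbb R^3$. The function $H:D\to I$ is a smooth proper submersion onto an open interval, with connected levels $S_z=H^{-1}(z)$. The vector field $v$ is smooth and satisfies $v(H)=0$, and its flow is $\phi_t$. Noncompact levels and time dependence are treated in Section 5.

By a *Poisson structure for* $(v,H)$ we mean a continuous bivector field $\mathcal J$, with locally integrable first derivatives, that satisfies (1) everywhere and (2) almost everywhere.

As in [1], we start from the linear equation of Haas and Goedert [4]. In coordinates $(x^1,x^2,z)$ with $z=H$, equation (1) gives $J^{13}=v^1$ and $J^{23}=v^2$. For the remaining entry $c=J^{12}$, identity (2) becomes

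$$v(c)-(\operatorname{div}v)\,c=b,\qquad b=v^1\partial_zv^2-v^2\partial_zv^1, \tag{3}$$

where $\operatorname{div}v=\partial_1v^1+\partial_2v^2$. The homogeneous equation is that of inverse integrating factors [12]. We shall use three properties of (3).

First, since $c$ is continuous, (3) shows that its distributional derivative along $v$ is continuous. Hence (3) holds as an ordinary differential equation along every orbit. In particular, $c$ vanishes at any equilibrium where $\operatorname{div}v\neq0$.

Second, replacing $(v,c)$ by $(gv,gc)$, with $g$ smooth and nowhere zero, multiplies both sides by $g^2$. We may therefore rescale or reverse time during a proof and undo the change afterwards.

Third, the equation has a global form. Fix a smooth field $Y_0$ with $Y_0(H)=1$. The solutions of (1) are $\mathcal J=v\wedge Y_0+P$, with $P$ a section of the line bundle $\Lambda=\bigwedge^2\ker dH$, and (3) reads

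$$L_vP=B,\qquad B=v\wedge[Y_0,v]. \tag{4}$$

Let $\mathcal E$ be the class of continuous functions, or tensors, such that on each compact coordinate ball

$$\|f\|_{W^{1,p}}\le Cp\qquad(2\le p<\infty),$$

with $C$ independent of $p$. Morrey's inequality bounds the oscillation of $f$ at distance $\delta$ by $Cp\,\delta^{1-3/p}$ for $p\ge4$. Taking $p=\log(1/\delta)$ gives the bound $C\delta\log(1/\delta)$ for small $\delta$. Thus $f$ is *log-Lipschitz*. By Osgood's criterion, log-Lipschitz vector fields have unique trajectories. All regularity classes below are understood locally.

A level $S_z$ is *Morse–Smale* if it carries finitely many equilibria and closed orbits, all hyperbolic within $S_z$, if every $\alpha$- and $\omega$-limit set is one of these, and if no nonconstant orbit runs from a saddle to a saddle. Hyperbolic equilibria and closed orbits continue smoothly in $z$. We write $m(z)=e^{-\lambda(z)}$ for the multiplier of a closed orbit. For a saddle, $\nu(z)$ denotes the absolute value of the ratio of the negative eigenvalue to the positive one.

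**Theorem 1.** *If every level is Morse–Smale, then $(v,H)$ has a Poisson structure of class $\mathcal E$ on all of $D$. It is $C^\infty$ outside the closed null set formed by the equilibria, closed orbits and saddle separatrices.*

**Theorem 2.** *If every level is Morse–Smale, the following are equivalent:*

*(a) all multipliers $m(z)$ and all saddle ratios $\nu(z)$ are independent of $z$;*

*(b) $(v,H)$ has a Lipschitz Poisson structure;*

*(c) $(v,H)$ has a Poisson structure with modulus of continuity $o(\delta\log(1/\delta))$.*

*If there are no closed orbits, they are also equivalent to the existence of a $C^1$ Poisson structure.*

For the converse of Theorem 1 we use two generic conditions.

- **(G1)** As a section of $\ker dH$, $v$ is transverse to the zero section, so its equilibria form a smooth curve $\Gamma$. Along $\Gamma$, the trace $\tau$ and determinant $\Delta$ of the linearization within the level have only simple zeros and no common zero.
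- **(G2)** The values $z$ for which $S_z$ is Morse–Smale are dense in $I$.

Both hold on a residual subset of the smooth fields with first integral $H$. For (G1) this is Thom's transversality theorem for 1-jets. For (G2), apply Peixoto's theorem at each rational $z$.

**Theorem 3.** *Assume (G1) and (G2). Then $(v,H)$ has a log-Lipschitz Poisson structure on $D$ if and only if every level is Morse–Smale.*

For a generic system, therefore, the Morse–Smale values form an open dense subset of $I$, and its components are precisely the maximal intervals over which such a structure exists.

Several ideas in the proofs have antecedents. Solving a linearized conjugacy equation by summing along forward and backward orbits goes back to the theory of structural stability, notably Robbin [13]. Grotta-Ragazzo and Smania [14] obtained log-Lipschitz infinitesimal conjugacies for piecewise expanding interval maps and integrated them by Osgood's criterion. For smooth structures, the necessity of (a) reflects the invariance of holonomy and Kupka's phenomenon [15].

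## 3. Construction of a global Poisson structure

Fix $z_0\in I$ and work over a short compact interval $K$ around it, on which the equilibria and closed orbits of $S_{z_0}$ continue. The letters $C$ and $\kappa$ denote positive constants independent of $t$, $p$ and $z\in K$.

Since $L_v(\phi_t)_*E=-\frac{d}{dt}(\phi_t)_*E$, each of the expressions

$$\int_0^\infty(\phi_t)_*E\,dt,\qquad-\int_{-\infty}^0(\phi_t)_*E\,dt \tag{5}$$

solves $L_vQ=E$ wherever its integrand decays exponentially and locally uniformly. In coordinates, if $E=f\,\partial_1\wedge\partial_2$, the coefficient $f_t$ of $(\phi_t)_*E$ satisfies

$$f_t\circ\phi_t=j_tf,\qquad j_t=\exp\int_0^t(\operatorname{div}v)\circ\phi_s\,ds. \tag{6}$$

### (I) Closed orbits

The levels are orientable, so a closed orbit has an annular neighbourhood in its level. Choose an angular coordinate $\theta\in\mathbb R/\mathbb Z$ and rescale time so that $\dot\theta=1$. The return map to $\theta=0$, or its inverse, is a one-dimensional hyperbolic contraction. Its Koenigs–Sternberg linearization [16] is smooth jointly in the variable and the parameter $z$. Transporting the linearizing coordinate along the flow gives

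$$v=\partial_\theta-\lambda(z)\,r\,\partial_r,\qquad\lambda\neq0. \tag{7}$$

Equation (3) becomes $c_\theta-\lambda rc_r+\lambda c=-\lambda'r$, and is solved by

$$c=\frac{\lambda'}{\lambda}\,r\log|r|. \tag{8}$$

This function belongs to $\mathcal E$, and it vanishes when $\lambda$ is constant.

### (II) Transport towards an attractor

By an *attractor* we mean a curve of sinks or a cylinder of attracting closed orbits over $K$. Repellers are treated by reversing time.

**Lemma 1.** *Let $E$ be a continuous section of $\Lambda$ with compact support in the basin of an attractor $A$. If $A$ is a cylinder, assume that the support does not meet $A$. Then $Q=\int_0^\infty(\phi_t)_*E\,dt$ is a continuous solution of $L_vQ=E$, and*

$$\|Q\|_{W^{1,p}}\le C\|E\|_{W^{1,p}},\qquad2\le p\le\infty,$$

*where $C$ depends on the support of $E$ but not on $p$. If $A$ is a curve of sinks and $E$ is $C^1$, then $Q$ is $C^1$.*

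*Proof.* A bounded range of $t$ causes no difficulty. We may therefore assume that $E$ is supported in a small forward invariant coordinate neighbourhood of $A$.

Suppose first that $A$ is a curve of sinks, placed at $x=0$. Let $A_t$ and $a_t$ be the derivatives of the $x$-component of $\phi_t$ with respect to $x$ and $z$. In an adapted Euclidean norm, the variational equations give

$$\|A_t\|\le e^{-\kappa t},\qquad j_t=\det A_t\le e^{-2\kappa t},\qquad|a_t|\le C,\qquad|\nabla\log j_t|\le Ct.$$

Differentiating (6) yields

$$(\nabla f_t)\circ\phi_t=j_t(D\phi_t)^{-T}\,(\nabla f+f\,\nabla\log j_t).$$

The nonzero blocks of $j_t(D\phi_t)^{-1}$ are $\operatorname{adj}A_t$, $-(\operatorname{adj}A_t)a_t$ and $j_t$. A $2\times2$ matrix has the same norm as its adjugate, so

$$(|f_t|+|\nabla f_t|)\circ\phi_t\le C(1+t)e^{-\kappa t}(|f|+|\nabla f|).$$

Since $\phi_t$ decreases volume, integration in $t$ proves all the assertions in this case.

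Suppose next that $A$ is a cylinder, in the coordinates (7) with $\lambda\ge\kappa$. Then

$$f_t(\theta,r,z)=e^{-\lambda t}f(\theta-t,e^{\lambda t}r,z),$$

which decays exponentially and uniformly. Differentiation in $r$ cancels the factor $e^{-\lambda t}$. Differentiation in $z$ produces factors $O((1+t)e^{-\lambda t})$, because $e^{\lambda t}r$ is bounded on the support. Hence

$$|\nabla f_t|\circ\phi_t\le C(|f|+|\nabla f|).$$

The support of $f$ avoids $r=0$, so every orbit spends at most a fixed time $\ell$ in it. Hölder's inequality and $j_t\le e^{-\kappa t}$ give

$$\Big\|\int_0^\infty|\nabla f_t|\,dt\Big\|_p^p\le\ell^{p-1}\int_0^\infty\|\nabla f_t\|_p^p\,dt\le\kappa^{-1}\ell^{p-1}C^p\|f\|_{W^{1,p}}^p.$$

The truncated integrals defining $Q$ converge uniformly and obey this bound, so $Q$ obeys it too. Letting $p\to\infty$ gives the remaining case. ∎

Apply Lemma 1 to $\chi B$, where $\chi$ is a cutoff equal to 1 near a curve of sinks. It follows that (4) has a $C^1$ solution near every sink, and likewise near every source, however the eigenvalues vary with $z$.

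### (III) Saddles

The local separatrices depend smoothly on $z$. Straightening them and rescaling time, we obtain

$$v=x\,\partial_x-\rho(x,y,z)\,y\,\partial_y,\qquad\rho\ge\kappa,\qquad\rho(0,0,z)=\nu(z). \tag{9}$$

Here $\operatorname{div}v=1-\rho-y\rho_y$ and $b=-xy\rho_z$.

**Lemma 2.** *Near the saddle, (3) has a solution of class $\mathcal E$ that is smooth for $xy\ne0$. If $\nu$ is constant, the solution is $C^1$.*

*Proof.* Without changing $\rho$ near the origin, extend it to $\mathbb R^2\times K$ so that $\rho\ge\kappa$ everywhere and $\rho=\nu(z)$ for large $|x|+|y|$. Along orbits, $|x|$ grows at rate 1 and $|y|$ decays at rate at least $\kappa$. This has the following consequence.

$(*)$ *A compactly supported function that is $O(|x|+|y|)$ is absolutely integrable along every orbit, with a uniform bound.*

For $f$ smooth and compactly supported, (6) shows that $(\phi_t)_*$ sends the coefficient $xyf$ to $xy\,T_tf$, where

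$$T_tf=\exp\Big(-\int_0^t(y\rho_y)\circ\phi_{-s}\,ds\Big)\,f\circ\phi_{-t}.$$

In the variables $\xi=\log|x|$ and $\zeta=\log|y|$, the variations $\delta\xi$ and $\delta z$ are constant along orbits, and

$$\frac{d}{dt}\delta\zeta=-x\rho_x\,\delta\xi-y\rho_y\,\delta\zeta-\rho_z\,\delta z.$$

By $(*)$ and Gronwall's inequality, the derivatives of the flow with respect to $\xi$ and $\zeta$ are bounded, and those with respect to $z$ are $O(1+|t|)$. The function $y\rho_y$ and its derivatives in $\xi,\zeta,z$ also fall under $(*)$. Put $N(f)=|f|+|xf_x|+|yf_y|+|f_z|$. For all real $t$ we obtain

$$|T_tf|+|x\partial_xT_tf|+|y\partial_yT_tf|+\frac{|\partial_zT_tf|}{1+|t|}\le C\,N(f)\circ\phi_{-t}.$$

This is derived off the axes and extends to them by continuity. On a bounded box it implies

$$|xy\,T_tf|+|\nabla(xy\,T_tf)|\le C(1+|t\,xy|)\,N(f)\circ\phi_{-t}. \tag{10}$$

Near the origin write $-\rho_z=g_0+xg_1+yg_2$. Here the $g_i$ are smooth and compactly supported, and $g_0=-\nu'(z)\chi(x,y)$ with $\chi=1$ near the origin. Define

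$$c=\int_0^\infty xy\,T_tg_0\,dt+\int_0^\infty xy\,T_t(xg_1)\,dt-\int_{-\infty}^0xy\,T_t(yg_2)\,dt. \tag{11}$$

We have $N(xg_1)\circ\phi_{-t}\le Ce^{-t}$ for $t\ge0$, and $N(yg_2)\circ\phi_{-t}\le Ce^{-\kappa|t|}$ for $t\le0$. By (10), the last two integrals converge in $C^1$.

The first integrand is supported in the strip $|y|\le Ce^{-\kappa t}$. It is therefore uniformly $O(e^{-\kappa t})$, and by (10) its gradient is bounded. Its $W^{1,p}$ norm is then at most $Ce^{-\kappa t/p}$, whose integral is $O(p)$. This term is absent when $\nu'=0$.

By (5), $c$ solves (3) near the saddle. For $xy\neq0$, the integrands vanish for large $|t|$, locally uniformly, so $c$ is smooth there. ∎

### (IV) Gluing

*Proof of Theorem 1.* Rescale time on $H^{-1}(K)$ so that (7) holds near each closed orbit and (9) near each saddle. We have found solutions $P_i\in\mathcal E$ of (4) near each curve of equilibria and each cylinder of closed orbits. Choose cutoffs $\chi_i$ with disjoint supports, equal to 1 near these sets. The error made by $\sum\chi_iP_i$ is

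$$E=B-L_v\sum_i\chi_iP_i=\Big(1-\sum_i\chi_i\Big)B-\sum_iv(\chi_i)P_i.$$

No derivative of $P_i$ appears on the right, so $E$ is as regular as the $P_i$. It vanishes on an open neighbourhood $U$ of the curves and cylinders.

There are no saddle connections on $S_{z_0}$. Hence every point of $S_{z_0}\setminus U$ tends to an attractor in forward time or to a repeller in backward time. For each attractor or repeller $A$, let $U_A$ be its basin with $A$ removed. The open sets $U$ and $U_A$ cover $S_{z_0}$, and so they cover $H^{-1}(K)$ once $K$ is shortened.

A partition of unity now gives $E=\sum_AE_A$, with $E_A$ compactly supported in $U_A$. Lemma 1 provides $Q_A\in\mathcal E$ with $L_vQ_A=E_A$. Thus

$$P=\sum_i\chi_iP_i+\sum_AQ_A$$

belongs to $\mathcal E$ and solves (4) on $H^{-1}(K)$.

Let $D_*$ be the set of points that tend both to an attractor in forward time and to a repeller in backward time. It is open and invariant. Its complement consists of the equilibria, closed orbits and separatrices, and it is null because it meets each level in finitely many orbits. The local solutions, and hence $E$, are smooth on $D_*$. Near a point of $D_*$, the integral defining $Q_A$ extends over a bounded time only. So $P$ is smooth on $D_*$.

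Undo the time rescaling. We then have Poisson structures $\mathcal J_k$ over intervals that cover $I$. If $\psi_k$ is a subordinate partition of unity, then $\sum_k\psi_k(H)\mathcal J_k$ is a Poisson structure on $D$, because (4) is affine and each $\psi_k(H)$ is a first integral. ∎

Under condition (a) of Theorem 2, all the $P_i$ are $C^1$. Lemma 1 with $p=\infty$ then makes the structure Lipschitz, and its last assertion makes it $C^1$ when there are no closed orbits. This proves the existence statements of Theorem 2.

## 4. Obstructions

In this section $\mathcal J$ is any log-Lipschitz Poisson structure for $(v,H)$.

Where $v\neq0$ we can write $\mathcal J=v\wedge Y$ with $Y(H)=1$, and $Y$ is determined up to multiples of $v$. In a flow box with $v=\partial_1$, equation (3) says that $\partial_1c=0$. Therefore

$$Y\equiv\partial_z+c(x^2,z)\,\partial_2\pmod v. \tag{12}$$

On a section transverse to $v$, with coordinates $(s,z)$, the field $Y$ projects along $v$ to a log-Lipschitz field $\partial_z+\eta(s,z)\partial_s$. By (12), Poincaré maps preserve this field. For a return map $(s,z)\mapsto(R(s,z),z)$ this means

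$$\eta(R(s,z),z)=R_z(s,z)+R_s(s,z)\,\eta(s,z). \tag{13}$$

### (I) The optimal modulus of continuity

**Lemma 3.** *Let a hyperbolic closed orbit cross the section. Let $\omega$ be the modulus of continuity of $\eta$, and put $\Theta=\limsup_{\delta\to0}\omega(\delta)/(\delta\log(1/\delta))$. Then $|\lambda'|\le\Theta|\lambda|$.*

*Proof.* Reversing time if necessary, assume $m<1$. Move the fixed point of $R$ to $s=0$ for all nearby $z$. This translation does not alter the modulus of $\eta$ in $s$. Now $R=ms+O(s^2)$ and $R_z=m's+O(s^2)$, and (13) gives $\eta(0,z)=0$.

Fix $z$, let $s_n$ be the iterates of a small $s_0>0$, and put $u_n=\eta(s_n,z)/s_n$. Then $\log(1/s_n)=n\lambda+O(1)$, so $\limsup|u_n|/n\le\Theta\lambda$. On the other hand, (13) yields

$$u_{n+1}=(1+O(s_n))\,u_n-\lambda'+O(s_n).$$

The errors are summable, because $u_n=O(n)$ and $s_n$ decays exponentially. Hence $u_n=-n\lambda'+O(1)$, and the inequality follows. ∎

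**Lemma 4.** *In the coordinates (9), suppose that $c(0,0,z)=0$. Then, near the saddle and uniformly in such $z\in K$,*

$$|c|\le C|xy|\log(1/|xy|). \tag{14}$$

*If moreover the modulus of continuity $\omega$ of $c$ is $o(\delta\log(1/\delta))$, then $\nu'(z)=0$.*

*Proof.* On $y=0$, equation (3) gives $\frac d{dt}(c/x)=-\rho\,c/x$. A nonzero solution grows exponentially as $t\to-\infty$, whereas the log-Lipschitz bound gives $|c/x|\le C(1+|t|)$. So $c=0$ on this axis. On $x=0$ we have $\frac d{dt}(c/y)=(1-y\rho_y)\,c/y$, and the same argument applies as $t\to+\infty$.

Off the axes put $u=c/(xy)$. Along an orbit crossing the box $|x|,|y|\le\varepsilon$, equation (3) becomes

$$\frac d{dt}(wu)=-w\rho_z,\qquad w=\exp\int_0^t y\rho_y\,dt', \tag{15}$$

and $C^{-1}\le w\le C$ by $(*)$. Suppose the orbit enters at $(x_0,\pm\varepsilon)$ and leaves at $(\pm\varepsilon,y_1)$. The crossing time is $T=\log(\varepsilon/|x_0|)$, and $\kappa T\le\log(\varepsilon/|y_1|)\le CT$. Since $c$ vanishes on the axes,

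$$|u_{\rm in}|\le\frac{\omega(|x_0|)}{\varepsilon|x_0|},\qquad|u_{\rm out}|\le\frac{\omega(|y_1|)}{\varepsilon|y_1|}.$$

The first bound and (15) give $|u|\le C(1+T)$ throughout the crossing. At every point of the crossing, $T\le\log(\varepsilon/|x|)+\kappa^{-1}\log(\varepsilon/|y|)$. This proves (14).

Under the stronger hypothesis, $u_{\rm in}$ and $u_{\rm out}$ are $o(T)$ as $x_0\to0$. Since $\rho_z=\nu'(z)+O(|x|+|y|)$, integration of (15) gives $|\nu'(z)|\,T=o(T)$. ∎

*End of the proof of Theorem 2.* Clearly (b) implies (c), as does the existence of a $C^1$ structure. Assume (c). Lemma 3 gives $\lambda'=0$ for every closed orbit. At a saddle with $\nu(z)\ne1$ the divergence is nonzero, so $c$ vanishes there and Lemma 4 gives $\nu'(z)=0$. Also $\nu'=0$ in the interior of the set where $\nu=1$. Thus $\nu'$ vanishes on a dense set, and (a) follows. ∎

### (II) Necessity of the Morse–Smale condition

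*Proof of Theorem 3.* Sufficiency is Theorem 1. Conversely, assume (G1), (G2) and the existence of $\mathcal J$. The zeros of $\tau$ are isolated in $\Gamma$, so by continuity $c$ vanishes at every equilibrium.

*Step 1: no equilibrium has $\Delta=0$.* Suppose that $\Delta(q_0)=0$. Then $\tau(q_0)\ne0$, and we may assume it is negative. The range of the linearization within the level is the eigenline $L$ of the nonzero eigenvalue. By transversality, $\partial_zv(q_0)\notin L$.

Each $q\in\Gamma$ near $q_0$ has an eigenvalue $-\mu(q)$ close to $\tau(q_0)$. The corresponding local strong stable curve depends continuously on $q$ in the $C^1$ topology [17]. Choose a nonconstant forward orbit $\gamma_q$ on this curve, with $\gamma_q(0)$ continuous in $q$ and close to $q_0$. The direction of $v$ along these orbits stays close to $L$. Hence $b$ has constant sign along each of them, and $|b|\ge C^{-1}|v|$.

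Put $w_q(t)=\exp(-\int_0^t\operatorname{div}v(\gamma_q)\,dt')$, so that (3) reads $\frac d{dt}(cw_q)=bw_q$. For fixed $q$, as $t\to\infty$,

$$|\gamma_q-q|\asymp|v(\gamma_q)|\asymp e^{-\mu t},\qquad w_q\asymp e^{-\tau t},\qquad c(\gamma_q)=O(te^{-\mu t}).$$

If $q$ is a saddle, its other eigenvalue $\tau+\mu$ is positive. Then $cw_q\to0$, and

$$|c(\gamma_q(0))|=\int_0^\infty|b(\gamma_q)|\,w_q\,dt.$$

At $q_0$ we have $\tau+\mu=0$, and the integral on the right diverges. Since $\Delta$ changes sign at $q_0$, there are saddles $q\to q_0$. Fatou's lemma then gives $|c(\gamma_q(0))|\to\infty$, contradicting the continuity of $c$.

*Step 2: no equilibrium has $\tau=0$ and $\Delta>0$.* Suppose there is one on $S_{z_0}$, and place its continuation at $x^1=x^2=0$. The return map to the half-line $x^2=0$, $x^1=s>0$ extends smoothly to $s=0$, with $R=m(z)s+O(s^2)$. Here $m(z_0)=1$, and $m'(z_0)\ne0$ because the zero of $\tau$ is simple. As at any equilibrium with nonzero imaginary eigenvalues, the quadratic term vanishes, so $R(s,z_0)=s+O(s^3)$.

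On the half-line, $\eta=-c/v^2$, and the component $v^2$ equals $s$ times a nonvanishing smooth function. Since $c$ is log-Lipschitz and vanishes at the origin, at $z=z_0$ we get

$$\eta(s)=O(\log(1/s)),\qquad\eta(R(s))-\eta(s)=O(s^2\log(1/s)).$$

Thus $\eta(R)-R_s\eta=O(s^2\log(1/s))$. This contradicts (13), because $R_z=m'(z_0)s+O(s^2)$.

*Step 3: all closed orbits are hyperbolic.* Let $R(s_0,z_0)=s_0$, and let $s(z)$ solve $s'=\eta(s,z)$ with $s(z_0)=s_0$. By (13), $R(s(z),z)$ solves the same initial value problem. Osgood's criterion gives $R(s(z),z)=s(z)$, so the closed orbit persists.

The function $\lambda(z)=-\log R_s(s(z),z)$ is $C^1$. By (G2) it is nonzero at values of $z$ arbitrarily close to $z_0$. By Lemma 3 it satisfies $|\lambda'|\le\Theta|\lambda|$ wherever it is nonzero, with a fixed finite $\Theta$. Gronwall's inequality shows that $\lambda(z_0)\ne0$.

*Step 4: nearby levels are topologically equivalent.* All equilibria are now hyperbolic. Over a short interval $K$, choose a log-Lipschitz $Y$ on the complement of $\Gamma$ by patching local choices with a partition of unity. Near $\Gamma$ we make the following choices.

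Near a curve of sinks or sources, take a quadratic Lyapunov function $F$ and replace $Y$ by $Y-(Y(F)/v(F))\,v$. Then $Y(F)=0$.

Near a curve of saddles, use the coordinates (9) and take

$$Y=\partial_z+\frac{c}{|v|^2}\,(-v^2\partial_x+v^1\partial_y).$$

With $d=(x^2+y^2)^{1/2}$, estimate (14) gives $|Y-\partial_z|\le Cd\log(1/d)$.

In both cases, trajectories of $Y$ cannot reach $\Gamma$ in finite time, and those starting close to $\Gamma$ remain close to it. The flow of $Y$ therefore defines homeomorphisms between the levels over $K$, carrying each equilibrium to its continuation. In a flow box, (12) shows that the coordinate $x^2$ evolves independently of $x^1$. So these homeomorphisms carry orbits of $v$ to orbits of $v$. They preserve the direction of time by continuity in $z$.

By (G2), every level is thus topologically equivalent to a Morse–Smale level. It therefore has finitely many equilibria and closed orbits, no other limit sets, and no saddle connections. Steps 1–3 supply hyperbolicity, so the level is Morse–Smale. ∎

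## 5. Additional considerations

### (I) Other Hamiltonians

The obstructions cannot be avoided by changing the Hamiltonian. Suppose that $v=\mathcal J\,d\tilde H$ with $\tilde H$ smooth. On a Morse–Smale level, the first integral $\tilde H$ takes only the values it has on the finitely many limit sets. It is therefore constant on that level. Under the hypotheses of Theorem 2 or 3, continuity gives $\tilde H=F(H)$ with $F$ smooth.

The derivative $F'$ has no zeros, since $v$ does not vanish identically on any level. Hence $F'(H)\mathcal J$ is a Poisson structure for $(v,H)$ with the same regularity as $\mathcal J$.

### (II) Nonautonomous and higher-dimensional systems

The variable $z$ enters Section 3 through the definition of $B$ and as a parameter of the surface flows. Derivatives with respect to further parameters satisfy the same estimates as derivatives with respect to $z$. The construction therefore applies to smooth families, with bounds in $\mathcal E$ that hold both jointly and for each value of the extra parameters. This gives two extensions of Theorem 1.

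First, let $v(x,t)$ have the time-independent first integral $H$, as in [1]. If the fields obtained by freezing $t$ are Morse–Smale on every level, there is a matrix $\mathcal J(x,t)$, jointly log-Lipschitz, that satisfies (1) and (2) for each $t$.

Second, let a field on an oriented $n$-manifold have first integrals $(H,C_1,\dots,C_{n-3})$ that form a proper submersion with Morse–Smale fibres. Treating the $C_j$ as parameters gives a global Poisson structure of class $\mathcal E$ and rank at most two, with Hamiltonian $H$ and Casimirs $C_j$. The criterion of [8] for $n-2$ integrals requires an invariant volume, which these systems do not have.

### (III) Noncompact levels

Properness can be replaced by dissipativity. Suppose that every orbit enters a closed region $D_0$ with smooth boundary, that $H$ is proper on $D_0$, and that $v$ points strictly inwards along $\partial D_0$. Suppose also that the level flows in $D_0$ are Morse–Smale, with backward orbits allowed to leave through the boundary.

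In a collar defined by the flow, attach to each boundary circle a disc carrying a linear radial source. Theorem 1 applies to the enlarged system and gives a solution of (4) on $D_0$. Integrating (4) backwards along orbits extends it to $D$. The extension belongs to $\mathcal E$, because the integration time is locally bounded.

An explicit example on $z>0$, with $s=x^2+y^2$ and $H=z$, is

$$\dot x=-y+zx(1-s),\qquad\dot y=x+zy(1-s),\qquad\dot z=0.$$

Here $\dot s=2zs(1-s)$, $\operatorname{div}v=2z(1-2s)$ and $b=-s(1-s)$. Equation (3) is solved by

$$J^{12}=\frac{s(1-s)}{2z}\,\log\frac{|1-s|}{s}.$$

The limit cycle $s=1$ has $\lambda=4\pi z$. By Lemma 3, no Poisson structure for $(v,H)$ is Lipschitz near it.

### (IV) The damped rigid body

Consider the rigid body with Landau–Lifshitz, or double bracket, dissipation [18]:

$$\dot M=M\times\Omega+\epsilon\,M\times(M\times\Omega),\qquad\Omega_i=a_iM_i,\qquad a_1<a_2<a_3,\quad\epsilon>0.$$

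On $D=\mathbb R^3\setminus\{0\}$ it has the first integral $H=|M|^2/2$. The energy $M\cdot\Omega/2$ has time derivative $-\epsilon|M\times\Omega|^2$, so every orbit joins equilibria. Each sphere carries two hyperbolic sinks, two hyperbolic sources and two saddles. The saddles have equal energy, so there is no saddle connection. Every level is therefore Morse–Smale, and Theorem 1 gives a global Poisson structure.

Put $\alpha=a_2-a_1$ and $\beta=a_3-a_2$. At the saddle $M=(0,r,0)$, the linearization in $(M_1,M_3)$ is

$$\begin{pmatrix}\epsilon r^2\alpha&r\beta\\ r\alpha&-\epsilon r^2\beta\end{pmatrix},\qquad\text{so that}\qquad\nu+\frac1\nu-2=\frac{(\alpha-\beta)^2}{\alpha\beta}\,\frac{\epsilon^2r^2}{1+\epsilon^2r^2}.$$

By Theorem 2 and (I), the system has a $C^1$ Poisson structure on $D$ exactly when $a_1+a_3=2a_2$. Otherwise it has a log-Lipschitz structure but no Lipschitz one, whichever smooth Hamiltonian is chosen.

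## 6. Final remarks

For a generic 3D flow with a proper regular constant of motion, the existence of a global log-Lipschitz Poisson structure is decided by the dynamics on the level surfaces. The structure exists over precisely those ranges of $H$ in which every level is Morse–Smale. Whether it can be made Lipschitz is decided by finitely many functions of $H$, namely the multipliers and the saddle ratios.

The limited regularity preserves the basic Hamiltonian geometry. Every smooth function generates a unique local flow. Wherever $v\ne0$, the solutions of $dx^2/dz=c(x^2,z)$ in (12) foliate a neighbourhood by $C^1$ symplectic leaves, on which $x^1$ and $z$ are canonical coordinates. This is an elementary case of Yao's log-Lipschitz Frobenius theorem [19].

We have not treated critical levels of $H$, nor characterized the existence of $C^1$ structures in the presence of limit cycles. Some genericity is needed in Theorem 3, since integrable systems such as the undamped rigid body are Hamiltonian without being Morse–Smale.

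## References

[1] B. Hernández-Bermejo and V. Fairén, A constant of motion in 3D implies a local generalized Hamiltonian structure, Phys. Lett. A 234 (1997) 35; arXiv:1910.03888.

[2] M. M. Peixoto, Structural stability on two-dimensional manifolds, Topology 1 (1962) 101.

[3] H. Gümral and Y. Nutku, Poisson structure of dynamical systems with three degrees of freedom, J. Math. Phys. 34 (1993) 5691.

[4] F. Haas and J. Goedert, On the generalized Hamiltonian structure of 3D dynamical systems, Phys. Lett. A 199 (1995) 173.

[5] S. A. Hojman, The construction of a Poisson structure out of a symmetry and a conservation law of a dynamical system, J. Phys. A 29 (1996) 667.

[6] I. A. Bizyaev, A. V. Borisov and I. S. Mamaev, The Hojman construction and Hamiltonization of nonholonomic systems, SIGMA 12 (2016) 012.

[7] A. V. Tsiganov, From Jacobi and Lie to tensor invariants: two-term complete systems and Poisson geometry, arXiv:2611.35428.

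[8] M. Avendaño-Camacho, C. C. García-Mendoza, J. C. Ruíz-Pantaleón and E. Velasco-Barreras, Geometrical aspects of the Hamiltonization problem of dynamical systems, SIGMA 18 (2022) 038.

[9] P. Gao, Hamiltonian structure and first integrals for the Lotka–Volterra systems, Phys. Lett. A 273 (2000) 85.

[10] M. Işim Efe and E. Abadoğlu, Global existence of bi-Hamiltonian structures on orientable three-dimensional manifolds, SIGMA 13 (2017) 055.

[11] A. V. Bolsinov, A. V. Borisov and I. S. Mamaev, Hamiltonization of non-holonomic systems in the neighborhood of invariant manifolds, Regul. Chaotic Dyn. 16 (2011) 443.

[12] I. A. García and M. Grau, A survey on the inverse integrating factor, arXiv:0903.0941.

[13] J. W. Robbin, A structural stability theorem, Ann. of Math. 94 (1971) 447.

[14] C. Grotta-Ragazzo and D. Smania, Birkhoff sums as distributions II: Applications to deformations of dynamical systems, arXiv:2104.04820.

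[15] I. Kupka, The singularities of integrable structurally stable Pfaffian forms, Proc. Natl. Acad. Sci. USA 52 (1964) 1431.

[16] S. Sternberg, Local $C^n$ transformations of the real line, Duke Math. J. 24 (1957) 97.

[17] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583, Springer, 1977.

[18] A. M. Bloch, P. S. Krishnaprasad, J. E. Marsden and T. S. Ratiu, The Euler–Poincaré equations and double bracket dissipation, Comm. Math. Phys. 175 (1996) 1.

[19] L. Yao, The Frobenius theorem for log-Lipschitz subbundles, arXiv:2004.07288.
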